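\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Density correlations of all orders in a Bose-Einstein condensate\\ diffusing through a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the density correlation functions of all orders for a Bose-Einstein condensate that diffuses along a disordered waveguide. They follow from one variational principle, which combines interference noise with frozen fluctuations of the diffusion coefficient. The second effect is missing from earlier theories of this problem, although it is of the same order as the first for a broad energy distribution. We correct the long-time law of the pair correlation and, for a narrow energy distribution, find every cumulant of the left-right imbalance.
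\end{abstract}

\maketitle

Ultracold atoms released into a random potential have become a standard system for the study of wave diffusion and Anderson localization \cite{Experiments,Review}. Their disorder-averaged density is well understood, but each realization of the potential produces a density that departs from the average. Henseler and Shapiro \cite{Henseler} described the short-range part of this departure, the atomic speckle. Cherroret and Skipetrov \cite{CS} found a long-range part by evaluating the two-point diagram with one Hikami box. They reported that it is negative between distant points and that it grows as $t^{3/4}$ near the center of the cloud. More is known for monochromatic waves. Their long-range correlations obey a Langevin equation \cite{Langevin}, whose noise was recognized by Soret \emph{et al.} \cite{Soret} as that of the Kipnis-Marchioro-Presutti (KMP) model of heat conduction \cite{KMP}, and the distribution of their transmission has been calculated \cite{Distribution}. For time-dependent waves, the most complete theory that we know of is due to Onuki, Guioth and Bouchet \cite{Onuki}. It describes all cumulants of the Wigner function under the hypothesis that this function evolves as a Markov process.

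In this Letter we calculate the long-range density correlations of every order, starting from the Schr\"odinger equation and making no Markov hypothesis. We find that the hypothesis fails at leading order. Each energy shell of the condensate behaves as a KMP fluid, but all shells, at all times, are coupled through the local power spectrum of the same static potential. This coupling adds to the pair correlation a term that is absent from Refs.\ \cite{CS,Onuki}. We also show that the $t^{3/4}$ law comes from atoms to which diffusion theory does not apply, and we derive the law that replaces it. Our method is a diagrammatic expansion in the small parameters listed below, at the level of rigor customary in mesoscopic physics.

We use the model of Ref.\ \cite{CS} and set $\hbar=1$. Atoms of mass $m$ move in an infinite waveguide along $z$, with reflecting walls, diameter $d$ and cross-section $A$. At time zero their interactions have become negligible and a centered Gaussian potential is turned on, with $\overline{V(\br)V(\br')}=u\delta(\br-\br')$ and mean free path $\ell=\pi/um^2\gtrsim d$. The wave function, normalized to unity, evolves according to
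\begin{equation}\label{schr}
i\partial_s\psi=H\psi,\qquad H=H_0+V,\qquad \psi(0)=\phi,
\end{equation}
where $H_0$ describes the clean waveguide. We write $s$ for the running time and keep $t$ for the time of the measurement. The initial packet is centered at $z=0$, has length $L_0$, and has a normalized energy distribution $w_\epsilon$ of width $\Delta\epsilon\lesssim\epsilon$.

At energy $\epsilon=k^2/2m$, the scattering time is $\tau=m\ell/k$, the diffusion coefficient is $D_\epsilon=k\ell/3m$, and the density of states per unit length is $\rho_\epsilon=Amk/2\pi^2$. The size of the cloud is $L=\sqrt{D_\epsilon t}$ and the localization length is $\xi\sim\rho_\epsilon D_\epsilon$. We assume that the atoms which contribute to the measurement satisfy
\begin{gather}
kd\gg1,\qquad \tau\Delta\epsilon\gg1,\nonumber\\
\max(\ell,L_0)\ll L\ll\min(\xi,\,\tau\Delta\epsilon\,L_0).\label{regime}
\end{gather}
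In particular, $k\ell\gg1$. The bound $L\ll\tau\Delta\epsilon\,L_0$ makes negligible the infinite-range $C_0$ correlation, which is due to the disorder at the source \cite{C0}. The line density $n(z,t)=\int d^2\br_\perp|\psi|^2$ has the average \cite{Review,CS}
\begin{equation}\label{mean}
\bar n=\int d\epsilon\,w_\epsilon P_\epsilon(z,t),\qquad
P_\epsilon(z,t)=\frac{e^{-z^2/4D_\epsilon t}}{\sqrt{4\pi D_\epsilon t}}.
\end{equation}

All connected correlation functions of $n$ are generated by
\begin{equation}\label{Phi}
\Phi[h]=\ln\overline{e^X},\qquad X=\int dz\,h(z)\,n(z,t),
\end{equation}
where $h$ varies on the scale $L$ and may have steps. We denote by $\langle\cdots\rangle$ the disorder average with the additional weight $e^{X-\Phi}$, so that $\delta\Phi/\delta h=\langle n\rangle$. The number of states explored by the cloud is $M=\rho_\epsilon L\Delta\epsilon\gg1$. We count $h$ as being of order $M$ and keep the terms of order $M$ in $\Phi$. This retains the term of order $M^{1-j}$ in the $j$th cumulant, for every $j$. All quantities below are understood as power series in $h$.

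To find $\langle n\rangle$, we impose Eq.\ (\ref{schr}) and its conjugate with response fields $\chi^*$ and $\chi$ \cite{MSR}. The Jacobian does not depend on $V$, by causality. With $\Psi=(\psi,\chi)^T$ and $\tilde\Psi=(\chi^*,-\psi^*)$, the weight of a configuration is, up to boundary terms in time,
\begin{equation}\label{weight}
\exp\left\{X-\int d^3\br\left[\frac{V^2}{2u}+\int_0^t ds\,\tilde\Psi(\partial_s+iH)\Psi\right]\right\}.
\end{equation}
As in the counting statistics of electrons \cite{Nazarov}, the basic object is a $2\times2$ matrix Green's function, $F(1,2)=\langle\Psi(1)\tilde\Psi(2)\rangle$, where $1=(\br_1,s_1)$. For fixed $V$ the integral over $\Psi$ is Gaussian. Differentiating $e^X$ with respect to a source added to Eq.\ (\ref{schr}) gives the equal-time value of $F$ at fixed $V$,
\begin{equation}\label{fixedV}
\begin{pmatrix}\frac12+\hat f\hat h&-\hat f\\[2pt]
\hat h+\hat h\hat f\hat h&\;-\frac12-\hat h\hat f\end{pmatrix}.
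\end{equation}
Here $\hat f=|\psi(s)\rangle\langle\psi(s)|$ and $\hat h=e^{iH(t-s)}he^{-iH(t-s)}$, and the terms $\pm\frac12$ are the midpoints of the jumps at equal times.

Equation (\ref{weight}) has a single vertex, $-iV\tilde\Psi\Psi$. Let $U$ be the covariance of $V$ in the weighted ensemble. After a few scattering times, $\langle\Psi\rangle$ and the anomalous averages $\langle\Psi\Psi\rangle$ have decayed. The Dyson equations with the lowest skeleton diagrams then read
\begin{gather}
(\partial_s+iH_0+\Sigma)F=1,\qquad U^{-1}=u^{-1}-\Pi,\nonumber\\
\Sigma(1,2)=U(\br_1,\br_2)F(1,2),\label{dyson}\\
\Pi(\br_1,\br_2)=-\int ds_1ds_2\,\tr F(1,2)F(2,1).\nonumber
\end{gather}
For $h=0$ the closed loop $\Pi$ vanishes by causality, and this is the self-consistent Born approximation. For $h\neq0$ the disorder line is dressed as well.

Let us estimate what Eqs.\ (\ref{dyson}) omit. If $\psi$ is measured in units of $M^{-1/2}$ and $\chi$ in units of $M^{1/2}$, the vertex is unchanged and all entries of $F$ are of the order of the ordinary averaged Green's function. The usual power counting \cite{Akkermans} therefore applies, and there are three kinds of corrections. (i) Skeleton diagrams with more disorder lines carry additional on-shell constraints and are smaller by $1/k\ell$. (ii) Their infrared-singular sums are closed diffuson and Cooperon loops. In a waveguide such a loop is dominated by wave numbers $1/L$ and by pairs of energies within $1/t$ of each other. It contributes about $t\Delta\epsilon$ terms of order one to $\Phi$, which is a fraction $L/\xi$ of $M$. (iii) The potential acquires a mean value $\langle V\rangle=u\langle\delta X/\delta V\rangle$, where $u=A/2\pi\rho_\epsilon\tau$. In the bulk, a smooth potential acts by changing the local kinetic energy, so that $\langle\delta X/\delta V\rangle\sim M/\epsilon AL$ and $\langle V\rangle\sim\Delta\epsilon/k\ell$. On the initial packet it also shifts the conserved energies of the atoms. There $\langle\delta X/\delta V\rangle\lesssim M/(AL_0\Delta\epsilon)$ and $\langle V\rangle\lesssim L/\tau L_0$. In both places $\langle V\rangle\ll\Delta\epsilon$ by Eq.\ (\ref{regime}), and it can be dropped.

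Since $\Sigma\sim1/\tau\ll\Delta\epsilon$, the Wigner transform of $F$ has the form $\pi\delta(\epsilon-\epsilon_k)g_\bk(\br,s)$ plus a principal-value term proportional to the unit matrix. The matrix $g_\bk/2$ is the Wigner transform of $F$ at equal times. We subtract the right Dyson equation for $F$ from the left one and expand in gradients. The scalar term drops out of the commutator, and we obtain
\begin{equation}\label{eilenberger}
(\partial_s+\bv\cdot\nabla)g_\bk=\frac12\int_{\bk'}W_{\bk\bk'}\,[g_\bk,g_{\bk'}],
\end{equation}
where $\bv=\bk/m$, $\int_\bk=\int d^3\bk/(2\pi)^3$, and
\begin{equation}\label{rate}
W_{\bk\bk'}=2\pi U(\bk'-\bk,\br)\,\delta(\epsilon_k-\epsilon_{k'}).
\end{equation}
The local spectrum $U(\bq,\br)$ is the Wigner transform of $U$. At $s=t$ the operator $\hat h=h$ is not random, and Eq.\ (\ref{fixedV}) gives
\begin{equation}\label{param}
g=\begin{pmatrix}1+2fp&-2f\\ 2p(1+fp)&\;-1-2fp\end{pmatrix},
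\end{equation}
with $p=h$ and with $f$ the Wigner function of $\langle\hat f\rangle$. Thus $\tr g=0$ and $g^2=1$ at $s=t$. Equation (\ref{eilenberger}) preserves both properties, so the form (\ref{param}) holds at earlier times too and defines $p_\bk(\br,s)$. This is the Dyson-Maleev parametrization, which has been used both for sigma models and for the KMP model \cite{DM}.

We mark by a prime the functions taken at $\bk'$. The 12 and 11 entries of Eq.\ (\ref{eilenberger}) yield
\begin{align}
(\partial_s+\bv\cdot\nabla)f&=\int_{\bk'}\!W\left[f'-f+2(p-p')ff'\right],\nonumber\\
-(\partial_s+\bv\cdot\nabla)p&=\int_{\bk'}\!W\left[p'-p+(p-p')^2f'\right].\label{kinetic}
\end{align}
In the loop $\Pi$, the on-shell terms give $-(\pi/2)\int ds\int_\bk\delta(\epsilon_k-\epsilon_{k'})\tr gg'$, with $\bk'=\bk+\bq$. Because $g$ is traceless, the principal-value terms add only a constant, which is fixed by $\Pi=0$ at $h=0$. Multiplying two matrices (\ref{param}), we find $\tr gg'=2-4E$, and hence
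\begin{gather}
\frac1u-\frac1{U(\bq,\br)}=\int_0^tds\int_\bk2\pi\delta(\epsilon_k-\epsilon_{k'})\,E,\label{Pi}\\
E=(p-p')(f'-f)+(p-p')^2ff'.\nonumber
\end{gather}
With $U=u$, Eqs.\ (\ref{kinetic}) are local in time, as in the theory of Ref.\ \cite{Onuki}. Equation (\ref{Pi}) makes the scattering rate at each instant depend on the whole history of the cloud.

We now use $L\gg\ell$. The equations and the reflection at the walls are compatible with functions that are axially symmetric and independent of $\br_\perp$. Define the collision operator by $(\mathcal Ca)_\bk=\int_{\bk'}W_{\bk\bk'}(a_\bk-a_{\bk'})$, and let
\begin{equation}\label{Dlocal}
\Lambda_\bk=(\mathcal C^{-1}v_z)_\bk,\qquad
\mathcal D_\epsilon(z)=\int\frac{d\hat\bk}{4\pi}\,v_z\Lambda_\bk .
\end{equation}
This is the Boltzmann diffusion coefficient for the spectrum $U(\bq,z)$. For $U=u$ one has $\Lambda=\tau v_z$ and $\mathcal D_\epsilon=D_\epsilon$. From here on $f$ and $p$ stand for the isotropic parts, which depend on $\epsilon$, $z$ and $s$. To first order in gradients, Eqs.\ (\ref{kinetic}) fix the anisotropic parts as
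\begin{equation}\label{aniso}
\delta p=\Lambda\,\partial_zp,\qquad
\delta f=\Lambda\,(2f^2\partial_zp-\partial_zf).
\end{equation}
The angular averages of Eqs.\ (\ref{kinetic}) then become
\begin{align}
\partial_sf&=\partial_z\left[\mathcal D_\epsilon(\partial_zf-2f^2\partial_zp)\right],\nonumber\\
-\partial_sp&=\partial_z(\mathcal D_\epsilon\partial_zp)+2\mathcal D_\epsilon f(\partial_zp)^2,\label{hydro}
\end{align}
and in Eq.\ (\ref{Pi}) we have
\begin{equation}\label{E}
E=(\Lambda-\Lambda')^2\left[\partial_zp\,\partial_zf-f^2(\partial_zp)^2\right].
\end{equation}

The first few scattering times need not be resolved. During them the atoms stay within a distance $\max(\ell,L_0)\ll L$ of the origin. Their energy distribution is conserved exactly for each $V$. In the weighted ensemble it differs from $w_\epsilon$ only by a broadening $1/\tau$ and a shift $\langle V\rangle$, both much smaller than $\Delta\epsilon$. The conditions for Eqs.\ (\ref{hydro}) are therefore
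\begin{equation}\label{bc}
\rho_\epsilon f|_{s=0}=w_\epsilon\delta(z),\qquad p|_{s=t}=h(z).
\end{equation}

Equations (\ref{Pi})--(\ref{bc}) can be integrated to give the generating functional itself:
\begin{widetext}
\begin{equation}\label{main}
\Phi[h]=\operatorname*{stat}_{f,p,U}\left\{\int d\epsilon\,\rho_\epsilon\int dz\left(hf|_{s=t}-\int_0^tds\left[p\,\partial_sf+\mathcal D_\epsilon\,\partial_zp\,\partial_zf-\mathcal D_\epsilon f^2(\partial_zp)^2\right]\right)-\frac A2\int dz\int_\bq\left(\frac Uu-1-\ln\frac Uu\right)\right\},
\end{equation}
\end{widetext}
where ``stat'' is the stationary value with $f|_{s=0}$ fixed by Eq.\ (\ref{bc}) and $U$ even in $\bq$. Indeed, varying $p$ and $f$ gives Eqs.\ (\ref{hydro}) and the final condition on $p$. From Eq.\ (\ref{Dlocal}),
\begin{equation}\label{dD}
\delta\mathcal D_\epsilon=-\frac12\int\frac{d\hat\bk}{4\pi}\int_{\bk'}\delta W_{\bk\bk'}(\Lambda-\Lambda')^2,
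\end{equation}
so that varying $U$ gives Eqs.\ (\ref{Pi}) and (\ref{E}). The derivative of the stationary value with respect to $h$ is $\int d\epsilon\,\rho_\epsilon f|_{s=t}=\langle n\rangle$, and both sides of Eq.\ (\ref{main}) vanish at $h=0$. This establishes Eq.\ (\ref{main}), our main result.

The result determines every correlation function by a finite number of integrations. At each order in $h$ one finds $p$ from a linear backward diffusion equation, then $U$ from Eq.\ (\ref{Pi}), and then $f$ from a linear forward equation. The singular initial condition does no harm. Since $f\propto s^{-1/2}$ over a width $\propto s^{1/2}$, times $s<s_1$ contribute a fraction $\sqrt{s_1/t}$ of the result, up to logarithms. If $z$, $p$ and $h$ are scaled as $\sqrt t$, $s$ as $t$, and $f$ as $1/\sqrt t$, every term of Eq.\ (\ref{main}) scales as $\sqrt t$. Hence, for $h$ a fixed function of $z/\sqrt t$, the cumulants of $X$ obey
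\begin{equation}\label{scaling}
\kappa_j\propto t^{(1-j)/2}.
\end{equation}

The first part of Eq.\ (\ref{main}) is a sum over energies of the KMP action of macroscopic fluctuation theory \cite{MFT}. It corresponds to the weak-noise Langevin equation
\begin{equation}\label{langevin}
\partial_sf=\partial_z\left(\mathcal D_\epsilon\partial_zf+\sqrt{2\mathcal D_\epsilon/\rho_\epsilon}\,f\eta\right),
\end{equation}
with $\eta$ a unit white noise in $\epsilon$, $z$ and $s$. The second part has an elementary meaning, which provides a check. In a given piece of waveguide the golden-rule rates are proportional to $|V_\bq|^2$. These are independent exponential variables, one for each pair $\pm\bq$. The probability that their local mean equals $U$ has the exponent $U/u-1-\ln(U/u)$ per pair, exactly as in Eq.\ (\ref{main}). The cloud samples about $k^3AL$ such variables, and for $\Delta\epsilon\sim\epsilon$ this number is of order $M$. Frozen fluctuations of $D$ are familiar in classical random media \cite{Ernst}. Here they compete with interference on equal terms.

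We turn to the pair correlation. Let $Q(z)=\int_z^\infty n\,dz_1$ be the fraction of atoms to the right of $z$. Linearizing Eq.\ (\ref{langevin}) gives
\begin{align}
\delta Q(z)=&-\int d\epsilon\,w_\epsilon\int_0^tds\int dz_1\,P_\epsilon(z_1-z,t-s)\nonumber\\
&\times\left(\sqrt{2D_\epsilon/\rho_\epsilon}\,\eta+\delta\mathcal D_\epsilon\,\partial_{z_1}\right)P_\epsilon(z_1,s).\label{dQ}
\end{align}
The two noises are independent. Thus $\overline{\delta Q(z)\delta Q(z')}=K_2+K_D$, and
\begin{equation}\label{pair}
\overline{\delta n(z,t)\delta n(z',t)}=\partial_z\partial_{z'}(K_2+K_D).
\end{equation}
In the interference term $K_2$ we use $P(a,s)P(b,s)=P(a-b,2s)P(\frac{a+b}2,\frac s2)$ twice. The integral over $z_1$ then gives $P(\frac{z+z'}2,\frac t2)$. What remains is the time convolution of $P(0,2s)$ and $P(z-z',2s)$, whose Laplace transform is $e^{-|z-z'|\sqrt{\sigma/2D}}/8D\sigma$. Therefore
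\begin{equation}\label{K2}
K_2=\int d\epsilon\,\frac{w_\epsilon^2}{4\rho_\epsilon}\,
P_\epsilon\!\left(\frac{z+z'}2,\frac t2\right)\erfc\frac{|z-z'|}{\sqrt{8D_\epsilon t}}.
\end{equation}
With $R=(z+z')/2L$ and $Y=|z-z'|/L$, its derivative is
\begin{align}
\partial_z\partial_{z'}K_2=&\int d\epsilon\,\frac{w_\epsilon^2}{\rho_\epsilon}\bigg\{P_\epsilon^2(z,t)\,\delta(z-z')+\frac{e^{-R^2/2}}{16\sqrt{2\pi}L^3}\nonumber\\
&\times\bigg[(R^2-1)\erfc\frac Y{\sqrt8}-\frac{Ye^{-Y^2/8}}{\sqrt{2\pi}}\bigg]\bigg\}.\label{C2}
\end{align}
The weight of the $\delta$ function, $A\int_\bk f^2$, is the integral of the short-range speckle correlation studied in Ref.\ \cite{Henseler}.

For the frozen term $K_D$, note that the momentum transfer between two random directions has the density $1/8\pi k^2q$ for $q<2k$. Equation (\ref{dD}) then gives
\begin{equation}\label{dDlin}
\frac{\delta\mathcal D_\epsilon(z)}{D_\epsilon}=-\frac3{16\pi k^4}\int_{q<2k}d^3\bq\,\frac{q_z^2}q\,\frac{\delta U(\bq,z)}u .
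\end{equation}
By Eq.\ (\ref{main}), the covariance of $\delta U/u$ is $(2\pi)^3A^{-1}\delta(z-z')[\delta(\bq-\bq')+\delta(\bq+\bq')]$. Using $\int_{q<2k}d^3\bq\,q_z^4/q^2=128\pi k^5/25$, we find that $\delta\mathcal D_\epsilon/D_\epsilon$ has the covariance $\gamma_{\epsilon\epsilon'}\delta(z-z')$, with
\begin{equation}\label{gamma}
\gamma_{\epsilon\epsilon'}=\frac{72\pi^2}{25A}\,\frac{k_<}{k_>^4}.
\end{equation}
Here $k_<$ and $k_>$ are the smaller and the larger of $k$ and $k'$. A Laplace transform shows that $D\int_0^tds\,P(z_1-z,t-s)\partial_{z_1}P(z_1,s)$ equals $-\frac12\operatorname{sgn}(z_1)P(|z_1|+|z_1-z|,t)$. Hence
\begin{align}
K_D=\frac14\int d\epsilon\,d\epsilon'\,&w_\epsilon w_{\epsilon'}\gamma_{\epsilon\epsilon'}\int dz_1\,P_\epsilon(|z_1|+|z_1-z|,t)\nonumber\\
&\times P_{\epsilon'}(|z_1|+|z_1-z'|,t).\label{KD}
\end{align}
Both $K_2$ and $K_D$ vanish as $z'\to-\infty$, which expresses the conservation of atom number. Both are positive, so the populations $Q(z)$ and $1-Q(z')$ of the two wings of the cloud are always anticorrelated.

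We can now compare with Eq.\ (7) of Ref.\ \cite{CS}. The diffusion propagators in that equation require frequencies $\Omega\ll\epsilon$, and in this domain its four energies can be set equal in $w$ and $D$. The integrals over the energy and frequency differences then force the propagators of each pair to have equal durations. The prefactor becomes $4\pi^2\ell/3m^2A=2D_\epsilon/\rho_\epsilon$ in our normalization, and the result is exactly Eq.\ (\ref{C2}). This checks our interference term. The term $K_D$ has no counterpart there.

The $t^{3/4}$ law has a different origin. Reference \cite{CS} uses the momentum distribution of a condensate with chemical potential $\mu=k_\mu^2/2m$,
\begin{equation}\label{TF}
w_\epsilon d\epsilon=\frac3{2\sqrt2k_\mu}\left(1-\frac{k^2}{2k_\mu^2}\right)dk,\quad 0<k<\sqrt2k_\mu .
\end{equation}
If this distribution is replaced by its value at $k=0$, the integral of Ref.\ \cite{CS} is homogeneous under $k\propto t^{-1/2}$, $\Omega\propto t^{-1}$, $z\propto t^{1/4}$. The normalized correlation is then $t^{3/4}/k_\mu$ times a function of $z/z^*$, with $z^*\sim(\ell^2t/m)^{1/4}$. This is the reported form, including its dependence on $k_\mu$. For $z\lesssim z^*$ it is built from atoms with $\epsilon\sim\Omega\sim1/t$. For these atoms $t/\tau\sim1/k\ell$, so they have either $k\ell\lesssim1$ or $t\lesssim\tau$. In neither case do they diffuse.

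Away from the origin, the Gaussian factors in Eqs.\ (\ref{K2}) and (\ref{KD}) remove the slowest atoms, and our results apply to the distribution (\ref{TF}). Consider $C=\overline{\delta n(z)\delta n(-z)}/\bar n^2(z)$ for $0<z\ll L_\mu=\sqrt{D_\mu t}$. It is dominated by atoms with $k\sim k_\mu z^2/L_\mu^2$, which fill a length $L_0k/k_\mu$ of the freely expanded initial packet. They satisfy Eq.\ (\ref{regime}) when
\begin{equation}\label{window}
\ell\ll z\ll L_\mu,\qquad z^3\gg L_\mu^4/\min(\xi_\mu,\,k_\mu\ell L_0).
\end{equation}
In this range we may drop $k^2/2k_\mu^2$ from Eq.\ (\ref{TF}) in the covariance. We set $B=9L_\mu^2/8Ak_\mu^3$ and use $x=D_\epsilon t$ as the integration variable, so that $w_\epsilon^2d\epsilon/\rho_\epsilon=2\pi^2B\,dx/x^2$. At $R=0$ and $Y=2z/\sqrt x$, Eq.\ (\ref{C2}) becomes
\begin{equation}\label{partA}
-\frac{\pi^2B}{128\sqrt{2\pi}\,z^5}\int_0^\infty\!dY\,Y^4\bigg[\erfc\frac Y{\sqrt8}+\frac{Ye^{-Y^2/8}}{\sqrt{2\pi}}\bigg],
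\end{equation}
which equals $-12\pi B/5z^5$. Equation (\ref{KD}) contributes $-18\pi^2BI/25z^5$, where
\begin{equation}\label{I}
I=\int_1^3db\,G(1,b)-\int_3^\infty db\,G(b-2,b).
\end{equation}
The two terms come from $|z_1|<z$ and $|z_1|>z$, and $G(a,b)=\int dx\,dx'(x_</x_>^4)\,\partial_aP_\epsilon(a,t)\,\partial_bP_{\epsilon'}(b,t)$. Integrating at fixed $\alpha=x_</x_>$, we get
\begin{equation}\label{G}
G=\frac{96ab}\pi\int_0^1d\alpha\left[\frac{\alpha^{7/2}}{(\alpha a^2+b^2)^4}+\frac{\alpha^{7/2}}{(a^2+\alpha b^2)^4}\right].
\end{equation}
It follows that $\int_1^\infty G(1,b)\,db=(16/\pi)\int_0^1\alpha^{5/2}(1+\alpha)^{-2}d\alpha=20-184/3\pi$. The number $I$ is smaller than this by $\int_3^\infty[G(1,b)+G(b-2,b)]\,db$. Since $0<G<640a/3\pi b^7$, the difference is below $0.0404$, and $0.436<I<0.477$. Finally, Eq.\ (\ref{mean}) gives $\bar n^2\simeq36/(25\sqrt2\pi L_\mu^2)$ in the range (\ref{window}). We arrive at
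\begin{equation}\label{law}
C\simeq-c\,\frac{D_\mu^2t^2}{k_\mu^3A\,z^5},\qquad
c=\frac{15\sqrt2\pi^2}8\left(1+\frac{3\pi I}{10}\right),
\end{equation}
with $36.9<c<38.0$. The frozen term adds between 41\% and 45\% to the interference term. Equation (\ref{law}) replaces the asymptote $C\sim-\mu t/k_\mu^3Az$ of Ref.\ \cite{CS}, which the diffusive domain of integration does not produce. The negative sign and the growth at fixed $z$ survive, but both exponents change. At fixed $z/L_\mu$ the correlation decays as $t^{-1/2}$, and for $z\sim L_\mu$ it is smaller than the earlier asymptote by a factor of order $\mu t$.

Higher cumulants can be found in closed form when $1/\tau\ll\Delta\epsilon\ll\epsilon$, as for a condensate that has received a momentum kick. Equations (\ref{Pi}) and (\ref{E}) then give $U/u-1=O(\Delta\epsilon/\epsilon)$. For example, a flat $w_\epsilon$ has $K_D/K_2=9\Delta\epsilon/50\epsilon$ at $z=z'=0$. To leading order the energy shells decouple, and we can use a result of Bettelheim, Smith and Meerson \cite{BSM}. They solved Eqs.\ (\ref{hydro}) for $\mathcal D=t=1$, $f|_{s=0}=\delta(z)$ and $p|_{s=1}=\lambda\Theta(z)$, where $\Theta$ is the step function. They found $\int_0^\infty f|_{s=1}dz=\frac12+J(\lambda)$, with
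\begin{equation}\label{J}
J(\lambda)=\frac1{4\pi\lambda}\int_{-\infty}^\infty\frac{dq}{q^2}\ln\left(1+\lambda^2q^2e^{-2q^2}\right).
\end{equation}
For $h=\lambda\Theta(z)$, each shell reduces to this problem if $z$ is measured in units of $L$, $f$ in units of $w_\epsilon/\rho_\epsilon L$, and $p$ in units of $\rho_\epsilon L/w_\epsilon$. Hence $d\Phi/d\lambda=\frac12+\int d\epsilon\,w_\epsilon J(\lambda w_\epsilon/\rho_\epsilon L)$. Expanding the logarithm, we obtain the cumulants of the imbalance $Q(0)-\frac12$:
\begin{equation}\label{cumulants}
\kappa_{2j}=(-1)^{j+1}\frac{(2j-1)!\,\Gamma(j-\frac12)}{2\pi(2j)^{j+1/2}}\int\frac{d\epsilon\,w_\epsilon^{2j}}{(\rho_\epsilon\sqrt{D_\epsilon t})^{2j-1}}.
\end{equation}
The odd cumulants vanish at this order. For a flat $w_\epsilon$ the variance is $1/(4\sqrt{2\pi}M)$, and the excess kurtosis is negative, $\kappa_4/\kappa_2^2=-3\sqrt\pi/2M$.

To summarize, the large-scale density statistics of a diffusing condensate are those of a family of KMP fluids, one for each energy, that share a frozen random medium. Equation (\ref{main}) gives the leading term of every cumulant, and Eqs.\ (\ref{law}) and (\ref{cumulants}) are explicit predictions without adjustable parameters. Counting noise is negligible in the variance when the atom number greatly exceeds $M$. For a Gaussian potential with short-range correlations, the derivation of Eq.\ (\ref{main}) is unchanged if $u$ is replaced by the power spectrum $u(\bq)$. Two problems lie outside our calculation. One is the far tails of the distributions, which may be set by rare barriers that no cumulant of fixed order detects. The other is the localized regime $L\gtrsim\xi$, where the loops omitted in Eqs.\ (\ref{dyson}) must be summed.

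\end{document}
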